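\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\d{{\rm d}}
\def\pr{{\rm pr}}
\def\T{{\rm T}}

\begin{document}

\title{Recovering the power of a likelihood without regularity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{HW} set the power of a likelihood by matching expected information, and showed that their estimate tends to one when a regular model is correct. We match an expected Bayes factor instead. If some power of the likelihood gives the correct Bayesian update, the new estimate converges to that power. For any other sampling density it converges to the largest safe power. No derivatives, moments or maximum likelihood estimator are needed, only a uniform law of large numbers for bounded functions. We also show that such a condition cannot be dispensed with: there is a model in which no rule recovers the true power.
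\end{abstract}

\section{Introduction}

A Bayesian who doubts a model $f_\theta(x)$ can still update a prior $p$ coherently, through
$$p_w(\d\theta\mid x_1,\ldots,x_n)\propto \prod_{i=1}^n f_\theta(x_i)^w\,p(\d\theta);$$
see \citet{BHW}. Coherence leaves the power $w>0$ undetermined. \citet{HW} fix it by comparing two experiments. In one the data come from the true density $f_0$ and the power is $w$. In the other they come from the best approximation $f_{\theta_0}$ in the model and the power is one. The expected information in the two is made equal,
\begin{equation}\label{match}
\int I_w(x)f_0(x)\,\d x=\int I_1(x)f_{\theta_0}(x)\,\d x,
\end{equation}
with $I_w(x)$ a Fisher divergence between prior and posterior. Their Lemma 2.1 states that the estimated solution tends to one in probability if $f_0=f_{\theta_0}$. It assumes a smooth model, a root-$n$ consistent maximum likelihood estimator and a finite second moment for $I_1$.

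A correct model is only one of the cases in which there is a right answer. Say that $w_0>0$ is a \emph{true power} if, for some function $c\geq0$ and some $\theta_0$,
\begin{equation}\label{true}
g_\theta=c\,f_\theta^{w_0}\ \mbox{ is a density for every $\theta$,}\qquad f_0=g_{\theta_0}.
\end{equation}
Then $p_{w_0}$ is the ordinary posterior of the correct model $(g_\theta)$. Neither $c$ nor $w_0$ is known. The Fisher divergence rule can miss $w_0$ badly, even for a normal mean; see Section 4.1 and the simulations of \citet{WM}.

Several later rules return a true power by matching the posterior covariance to the sandwich covariance. See \citet[Lemma 2]{LHW}, \citet{Oni} and \citet{Luo}, and for related proposals \citet{RT} and \citet{Tan}. These rest on asymptotic normality, which fails for instance in overfitted mixtures and when the support depends on $\theta$. \citet{SM} tune $w$ by the bootstrap for one credible region. The SafeBayes rule of \citet{Gru} and \citet{GvO} is motivated by the central condition studied in \citet{vE} and \citet{GM}, but its guarantees concern risk rather than the limit of the selected power. \citet{DMW} use that condition to build confidence sets once a suitable power is given. The largest power satisfying it has been estimated in special cases. For one fixed likelihood ratio it is the adjustment coefficient of ruin theory \citep{Gra}, and for a normal mean it is the reciprocal of the sub-Gaussian parameter \citep{LXX}.

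In this paper we keep the principle (\ref{match}) and change the measure of information. This leads to a critical power $\bar w$, defined for every $f_0$ and equal to the true power when there is one, apart from degenerate cases. We give an estimate $\widehat w_n$ with the following properties.
\begin{itemize}
\item In every correct model, with probability at least $1-1/n$, we have $\min(\widehat w_m,1)=1$ for all $m\geq n$.
\item Under a uniform law of large numbers for bounded functions, $\widehat w_n\to\bar w$ almost surely, whatever $f_0$ may be.
\item In Vapnik--Chervonenkis models, singular ones included, a true power is recovered at essentially the rate $(\log n/n)^{1/2}$, under mild further conditions.
\end{itemize}
It is natural to ask for a rule that recovers the true power in every model, with no condition at all. We prove that there is none. Section 2 contains the estimate and its convergence, Section 3 treats arbitrary models, and Section 4 gives illustrations.

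\section{The expected Bayes factor in an experiment}

All densities are taken with respect to a $\sigma$-finite measure $\mu$ on a countably generated space, and $f_\theta(x)$ is finite and jointly measurable. The parameter set $\Theta$ is arbitrary. The data $X_1,X_2,\ldots$ are independent with density $f_0$, and $P$ and $P_n$ denote expectation under $f_0$ and under the empirical distribution. We set $0/0=0$ and $a/0=\infty$ for $a>0$. Probabilities are outer probabilities where necessary.

We make two standing assumptions. The model is the support of the prior, in that every $L^1(\mu)$ ball about every $f_\theta$ has positive prior mass. Also $\int f_\theta\,p(\d\theta)>0$ almost surely under $P$, without which there is no posterior. Fix $\vartheta_1,\vartheta_2,\ldots$ such that the $f_{\vartheta_j}$ are $L^1(\mu)$-dense in the model. The second assumption gives $\sup_jf_{\vartheta_j}>0$ almost surely.

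\subsection{The critical power}

In (\ref{match}) take $I_w(x)=\int\{f_\theta(x)/f_{\theta_0}(x)\}^w\,p(\d\theta)$, the Bayes factor against $\theta_0$. When the densities have a common support, the right side of (\ref{match}) is one for every prior. Since each posterior is the prior for the next observation, we ask for the largest $w$ at which the left side is at most one for every prior.

To avoid assuming that $\theta_0$ exists, we allow limits. Call $w>0$ \emph{safe} if there is a function $f_*$, almost surely positive and finite, which is a limit in $P$-probability of densities in the model and satisfies
\begin{equation}\label{safe}
P\{(f_\theta/f_*)^w\}\leq1\quad\mbox{for all }\theta\in\Theta .
\end{equation}
For $f_*=f_{\theta_0}$ this is the strong central condition of \citet{vE}. The \emph{critical power} $\bar w\in[0,\infty]$ is the supremum of the safe powers, with $\sup\emptyset=0$.

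Under (\ref{true}), put $\sigma_\theta=\int_{f_0=0}g_\theta\,\d\mu$ and $H_\theta^2=\int(g_\theta^{1/2}-f_0^{1/2})^2\,\d\mu$. We call the truth \emph{nondegenerate} if $\sigma_\theta/H_\theta^2$ has infimum zero over the $\theta$ with $H_\theta>0$. It is enough that one $g_\theta\neq f_0$ is absolutely continuous with respect to $f_0$. It is also enough that $(g_\theta)$ is differentiable in quadratic mean at $\theta_0$ with nonzero Fisher information. Some such condition is needed: in a model with a single density, every power is true.

\begin{lemma}\label{basic}
Every power below a safe power is safe, and $f_*$ is almost surely unique and the same for all safe powers. A true power $w_0$ is safe, with $f_*=f_{\theta_0}$, and $\bar w=w_0$ if the truth is nondegenerate.
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality. If $f_*$ and $f_*'$ serve for two powers, both serve for the smaller one, $v$. By Fatou's lemma $P\{(f_*'/f_*)^v\}\leq1$ and $P\{(f_*/f_*')^v\}\leq1$. Since $y+1/y>2$ for $y\neq1$, we get $f_*=f_*'$.

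Under (\ref{true}), $Y=(f_\theta/f_{\theta_0})^{w_0}=g_\theta/f_0$ has $PY=1-\sigma_\theta\leq 1$, so $w_0$ is safe. For $s>1$,
$$y^s\geq y+(s-1)y\log y\geq 1+s(y-1)+(s-1)(y^{1/2}-1)^2 .$$
Hence $PY^s\geq1-(2s-1)\sigma_\theta+(s-1)H_\theta^2$. For a nondegenerate truth this exceeds one for some $\theta$, so $sw_0$ is not safe.
\end{proof}

\subsection{The estimate}

For $n\geq2$ define
\begin{equation}\label{B}
B_n(\theta,w)=\int_0^1\!\!\int\prod_{i=1}^n\left[1-\lambda+\lambda\left\{\frac{f_{\theta'}(X_i)}{f_\theta(X_i)}\right\}^w\right]p(\d\theta')\,\d\lambda,
\qquad
\widehat w_n=\sup\Big\{w>0:\inf_{\theta\in\Theta}B_n(\theta,w)<n\Big\}.
\end{equation}
At a true power, $B_n$ is the Bayes factor of the mixtures $(1-\lambda)g_\theta+\lambda g_{\theta'}$ against $g_\theta$, and the unknown $c$ has cancelled. Products of this form are the betting martingales of \citet{WR}, and inverting such a statistic follows \citet{WRB}. Two uses of Jensen's inequality give $B_n(\theta,v)\leq B_n(\theta,w)^{v/w}$ for $v<w$. So the set defining $\widehat w_n$ is an interval starting at zero, or is empty.

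We say that $A\subset\Theta$ satisfies condition (G) if, for each $\theta'\in\Theta$, $w>0$ and integer $k$,
\begin{equation}\tag{G}
\sup_{\theta\in A}\big|(P_n-P)\min\{(f_{\theta'}/f_\theta)^w,k\}\big|\to0\quad\mbox{almost surely.}
\end{equation}
These functions are bounded, so (G) involves no moments. The Appendix shows that it holds for every $f_0$ in most familiar models.

\begin{theorem}\label{main}
(a) For every model, prior and $f_0$,
$$\pr(\widehat w_m\geq\bar w\mbox{ for all }m\geq n)\geq1-1/n .$$
In particular, if $f_0$ is in the model then $\min(\widehat w_m,1)=1$ for all $m\geq n$ with at least this probability.

(b) If $\Theta$ satisfies {\rm(G)}, then $\widehat w_n\to\bar w$ almost surely. In particular $\widehat w_n\to w_0$ at every nondegenerate truth with true power $w_0$.
\end{theorem}

The main step is to show that finitely many bounded statistics expose an unsafe power, although the model need not be compact or have a best element. Say that $w$ is \emph{safe from} $A\subset\Theta$ if it is safe and $f_*$ is a limit in probability of densities indexed by $A$.

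\begin{lemma}\label{finite}
If $w$ is not safe from $A$, there is an integer $k$ such that
\begin{equation}\label{witness}
\max_{j\leq k}P\min\{(f_{\vartheta_j}/f_\theta)^w,k\}\geq1+1/k\quad\mbox{for all }\theta\in A .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that for each $k$ the inequality fails at some $\theta_k\in A$. We use the compactness theorem for Young measures, or stable convergence \citep[Chs.~2--3]{HL}. It gives a subsequence, and probability measures $\nu_x$ on the compact space $[0,\infty]$, such that
$$P\,\phi\{X,f_{\theta_k}(X)\}\to P\int\phi(X,z)\,\nu_X(\d z)$$
for every bounded $\phi$ that is measurable in $x$ and continuous in $z$. If instead $\phi$ takes values in $[0,\infty]$, truncation and monotone convergence give
\begin{equation}\label{young}
P\int\phi(X,z)\,\nu_X(\d z)\leq\liminf_k P\min[\phi\{X,f_{\theta_k}(X)\},k].
\end{equation}
Put $a(x)=\int z^{-w}\nu_x(\d z)$ and $b(x)=\int z^w\nu_x(\d z)$. We apply (\ref{young}) three times.

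First, $\phi=\{f_{\vartheta_j}(x)/z\}^w$ gives $P(f_{\vartheta_j}^wa)\leq1$ for all $j$. Hence $a<\infty$ almost surely, and by density and Fatou's lemma
\begin{equation}\label{all}
P(f_\theta^wa)\leq1\quad\mbox{for all }\theta\in\Theta .
\end{equation}
Second, $\phi=z/f_0(x)$ and $P(f_\theta/f_0)\leq1$ show that $\nu_x\{\infty\}=0$. So $\nu_x$ is carried by $(0,\infty)$ almost surely. Third, $\phi=a(x)z^w$ and (\ref{all}) at $\theta=\theta_k$ give $P(ab)\leq1$.

By the Cauchy--Schwarz inequality $ab\geq1$, with equality only if $\nu_x$ is a point mass. Thus $\nu_x$ is almost surely a point mass at some $f_*(x)\in(0,\infty)$. Taking $\phi=|\arctan z-\arctan f_*(x)|$ shows that $f_{\theta_k}\to f_*$ in probability along the subsequence. Now (\ref{all}) is (\ref{safe}), so $w$ is safe from $A$, a contradiction.
\end{proof}

\begin{lemma}\label{growth}
If $w$ is not safe from $A$, and $A$ satisfies {\rm(G)}, then almost surely
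$$\liminf_n n^{-1}\log\inf_{\theta\in A}B_n(\theta,w)>0.$$
\end{lemma}

\begin{proof}
Take $k$ from Lemma \ref{finite}, and $\eta\in(0,1)$ with $(1-\eta)^w(1+1/k)-k\eta>1+1/(2k)$. Convergence in $L^1(\mu)$ implies convergence in $P$-probability. So for each $j\leq k$ there is an $L^1$ ball $U_j$ about $\vartheta_j$ such that the set $E_{j\theta'}=\{x:f_{\theta'}(x)<(1-\eta)f_{\vartheta_j}(x)\}$ has $P$-probability at most $\eta$ for all $\theta'\in U_j$. Let $p_j$ be the prior conditioned on $U_j$, and put $q_j=\int 1_{E_{j\theta'}}\,p_j(\d\theta')$, so that $Pq_j\leq\eta$.

Write $Y_{\theta'\theta}=\min\{(f_{\theta'}/f_\theta)^w,k\}$. Then $Y_{\theta'\theta}\geq(1-\eta)^wY_{\vartheta_j\theta}-k1_{E_{j\theta'}}$. Apply (G) to the $Y_{\vartheta_j\theta}$ and the strong law to the $q_j$. By (\ref{witness}), almost surely for all large $n$, every $\theta\in A$ has a $j\leq k$ with
$$\int P_nY_{\theta'\theta}\;p_j(\d\theta')\geq1+1/(2k).$$
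For $1/(8k^3)\leq\lambda\leq1/(4k^3)$, the inequality $\log(1+u)\geq u-u^2$, valid for $u\geq-1/2$, gives
$$\int P_n\log\{1+\lambda(Y_{\theta'\theta}-1)\}\,p_j(\d\theta')\geq\frac{\lambda}{2k}-\lambda^2k^2\geq\frac1{32k^4}.$$
Restrict the integrals in (\ref{B}) to these $\lambda$ and to $U_j$. Jensen's inequality gives
$$B_n(\theta,w)\geq(8k^3)^{-1}\min_{j\leq k}p(U_j)\,\exp\{n/(32k^4)\}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w$ be safe, and let $M_m$ be $B_m(\theta,w)$ with $f_*$ in place of $f_\theta$. By (\ref{safe}), $(M_m)$ is a nonnegative supermartingale with $M_0=1$. Ville's inequality gives $\pr(\sup_mM_m\geq n)\leq1/n$.

Choose $\theta_k$ with $f_{\theta_k}\to f_*$ almost surely. For fixed $m$ and large $k$ we have $f_{\theta_k}(X_i)\geq f_*(X_i)/2$ for all $i\leq m$. By dominated convergence $B_m(\theta_k,w)\to M_m$, so $\inf_\theta B_m(\theta,w)\leq M_m$. Therefore $\pr(\widehat w_m<w\mbox{ for some }m\geq n)\leq1/n$. Letting $w\uparrow\bar w$ proves (a), since $\bar w\geq1$ in a correct model by Lemma \ref{basic}.

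By (a), $\widehat w_n\geq\bar w$ for all large $n$ almost surely. If $w>\bar w$, Lemma \ref{growth} with $A=\Theta$ gives $\widehat w_n\leq w$ for all large $n$. This proves (b).
\end{proof}

It is enough for (G) to hold piece by piece. Suppose that $\Theta$ is the union of sets $\Theta_1\subset\Theta_2\subset\cdots$. Define $\widehat w_{n,j}$ as in (\ref{B}) with the infimum over $\Theta_j$, and let $j_n$ be the first maximizer of $2^{-j}\min(\widehat w_{n,j},1)$.

\begin{corollary}\label{union}
If each $\Theta_j$ satisfies {\rm(G)}, $\bar w>0$ and $f_*$ is in the model, then $\widehat w_{n,j_n}\to\bar w$ almost surely.
\end{corollary}

\begin{proof}
Let $j_0$ be the first $j$ for which $f_*$ is a limit of densities indexed by $\Theta_j$. The proof of Theorem \ref{main} gives $\widehat w_{n,j}\to\bar w$ for $j\geq j_0$, and Lemma \ref{growth} gives $\widehat w_{n,j}\to0$ for $j<j_0$. Hence $2^{-j}\min(\widehat w_{n,j},1)$ converges uniformly in $j$ to a sequence with a strict maximum at $j_0$. So $j_n=j_0$ eventually.
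\end{proof}

Thus every nondegenerate true power is recovered whenever $\Theta\subset\mathbb R^d$ is open or closed and $f_\theta(x)$ is continuous in $\theta$. The case $w_0=1$ is the conclusion of Lemma 2.1 of \citet{HW}, now almost surely and with continuity in place of its three assumptions.

\subsection{The rate of convergence}

We call a model Vapnik--Chervonenkis if the subgraphs of its densities form a Vapnik--Chervonenkis class and the usual measurability condition holds, that is, the class is permissible in the sense of \citet{Pol}.

\begin{theorem}\label{rate}
Let the model be Vapnik--Chervonenkis and let (\ref{true}) hold. Suppose that some $g_{\theta_1}\neq f_0$ is absolutely continuous with respect to $f_0$, with $P\{(g_{\theta_1}/f_0)^3\}<\infty$. Suppose also that $p\{\theta:\|g_\theta-g_{\theta_j}\|_1\leq\epsilon\}\geq\epsilon^D$ for $j=0,1$, some $D$ and all small $\epsilon$. If $\delta_n\to0$ and $n\delta_n^2/\log n\to\infty$, then almost surely
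$$w_0\leq\widehat w_n\leq w_0(1+\delta_n)\quad\mbox{for all large }n.$$
\end{theorem}

\begin{proof}
The lower bound follows from Theorem \ref{main}(a). For the upper bound put $s=1+\delta_n$, $w=sw_0$, $y_\theta=g_\theta/f_0$ and $r=y_{\theta_1}$. Let $\rho_0=1$ and $\rho_1=r1(r\geq1/n)$. The statements below hold almost surely for large $n$, uniformly in $\theta$.

If $\|g_{\theta'}-g_{\theta_j}\|_1\leq n^{-5}$, then $P(|y_{\theta'}-y_{\theta_j}|>n^{-2})\leq n^{-3}$. By Markov's inequality and the Borel--Cantelli lemma, the $\theta'$ with $y_{\theta'}(X_i)\geq(1-1/n)\rho_j(X_i)$ for all $i\leq n$ have prior mass at least $n^{-5D}/2$. Restrict (\ref{B}) to these $\theta'$ and to the interval $[\lambda(1-1/n),\lambda]$. This gives, for $1/n\leq\lambda\leq1$ and $j=0,1$,
\begin{equation}\label{lower}
\log B_n(\theta,w)\geq nP_n\log\{1-\lambda+\lambda(\rho_j/y_\theta)^s\}-C\log n .
\end{equation}

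Next we use Theorem II.37 of \citet{Pol}. It states that, for permissible and uniformly bounded classes with a common polynomial bound on their uniform covering numbers, whose members satisfy $P\phi^2\leq\delta_n^2$, we have $\sup|(P_n-P)\phi|=o(\delta_n^2)$ almost surely. Let $\phi_\theta=\log[\{1+\min(y_\theta,7)\}/2]$. Since $Pe^{\phi_\theta}\leq1$ and $\phi_\theta\geq-\log2$, we have $P\phi_\theta\leq-P\phi_\theta^2/4$. Apply the theorem to the functions $t\phi_\theta$, where $t=\min\{1,\delta_n(P\phi_\theta^2)^{-1/2}\}$. If $t=1$ then $P_n\phi_\theta\leq o(\delta_n^2)$. If $t<1$ then $P(t\phi_\theta)\leq-\delta_n^2/4$, so $P_n\phi_\theta<0$. Hence $\sup_\theta P_n\phi_\theta\leq o(\delta_n^2)$.

Suppose that $B_n(\theta,w)<n$. By (\ref{lower}) with $j=0$ and $\lambda=1/2$, and Jensen's inequality, $P_n\log\{(1+1/y_\theta)/2\}\leq o(\delta_n^2)$. Put $\chi(y)=\min(|y-1|,1)$. Then
$$\log\frac{1+1/y}{2}+\log\frac{1+\min(y,7)}{2}\geq c_1\chi(y)^2$$
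for a constant $c_1>0$, because the left side equals $\log\{1+(y-1)^2/(4y)\}$ for $y\leq7$ and is at least $\log2$ otherwise. It follows that $P_n\chi(y_\theta)^2=o(\delta_n^2)$.

Let $Y=\rho_1^s\{1-s\chi(y_\theta)\}_+$, so that $Y\leq(\rho_1/y_\theta)^s$. We have $\rho_1^s\geq r+\delta_nr\log r-1/n$ and $P_nr^{2s}\leq1+P_nr^3=O(1)$. Also $P_nr=1+o(\delta_n)$ by the law of the iterated logarithm, and $P_n(r\log r)\to\kappa>0$. By the Cauchy--Schwarz inequality,
$$P_nY\geq P_n\rho_1^s-s\{P_nr^{2s}\,P_n\chi(y_\theta)^2\}^{1/2}\geq1+\kappa\delta_n/2 .$$
Moreover $P_n(Y-1)^2\leq C'$ for a constant $C'$. Use (\ref{lower}) with $j=1$ and $\lambda=\kappa\delta_n/(4C')$, together with $\log(1+u)\geq u-u^2$. We obtain $\log B_n(\theta,w)\geq n\kappa^2\delta_n^2/(16C')-C\log n>\log n$, a contradiction. Hence $\widehat w_n\leq w$.
\end{proof}

\section{Arbitrary models}

Without (G), one can still construct a rule that never overshoots in the limit and that returns the Bayesian update at almost every correct truth.

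\begin{theorem}\label{ae}
For every model and prior there is an estimate $\widetilde w_n$ such that $\limsup\widetilde w_n\leq\bar w$ almost surely for every $f_0$, and such that, for $p$-almost every $\theta_0$, almost surely $\widetilde w_n\geq1$ for all large $n$ when $f_0=f_{\theta_0}$. If this truth is nondegenerate then $\widetilde w_n\to1$.
\end{theorem}

\begin{proof}
The distances $e_n(\theta)=\min_{j\leq n}\|f_\theta-f_{\vartheta_j}\|_1$ decrease to zero. Choose increasing $n_k$ with $p(e_{n_k}>1/k)\leq2^{-k}$, and put $\epsilon_n=1/k$ for $n_k\leq n<n_{k+1}$. For $p$-almost every $\theta_0$, $e_n(\theta_0)\leq\epsilon_n$ eventually. Define $\widetilde B_n$ as in (\ref{B}) with $f_{\theta'}/f_\theta$ truncated at $\epsilon_n^{-1/2}$, and let
$$\widetilde w_n=\sup\Big\{w>0:\min_{j\leq n}\widetilde B_n(\vartheta_j,w)<n^2\exp(n\epsilon_n^{1/2})\Big\}.$$
If $\|f_0-f_{\vartheta_j}\|_1\leq\epsilon_n$, then $P\min(f_{\theta'}/f_{\vartheta_j},\epsilon_n^{-1/2})\leq1+\epsilon_n^{1/2}$. So $\widetilde B_n(\vartheta_j,1)$ has mean at most $\exp(n\epsilon_n^{1/2})$, and the Borel--Cantelli lemma gives $\widetilde w_n\geq1$ eventually.

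Now let $f_0$ be arbitrary and $w>\bar w$. Take $k$ from Lemma \ref{finite} with $A=\Theta$. By Hoeffding's inequality and a union bound, the convergence in (G) holds for the supremum over $\vartheta_1,\ldots,\vartheta_n$. The proof of Lemma \ref{growth} uses only powers of ratios truncated at $k$, so it shows that $\min_{j\leq n}\widetilde B_n(\vartheta_j,w)$ grows exponentially. The threshold does not, and the set defining $\widetilde w_n$ is again an interval. Hence $\widetilde w_n\leq w$ eventually.
\end{proof}

The next result shows that the exceptional set in Theorem \ref{ae} cannot be removed, and that Theorem \ref{main}(b) fails without (G) for every possible estimate. The use of Baire's theorem is in the spirit of \citet{Fre} and \citet{DP}.

\begin{theorem}\label{no}
There is a model with the following property. Let $w_n=w_n(X_1,\ldots,X_n)$ be any estimate that tends to one in probability whenever $f_0$ is in the model. Then there is a nondegenerate truth with true power $1/2$ under which $\pr(w_n>3/4)\geq1/2$ for all large $n$.
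\end{theorem}

\begin{proof}
\emph{The model.} The sample space is a disjoint union of unit intervals $R_0$, $R_j^+$ and $R_j^-$ $(j\geq1)$ and $R_\infty$, with Lebesgue measure. Put $R_j=R_j^+\cup R_j^-$, $R=\bigcup_{0\leq j<\infty}R_j$ and $s_j=4^{-j}$. Norms and inner products are those of $L^2(R)$. A function has \emph{level} $m$ if it vanishes outside $R_0\cup\cdots\cup R_m$ and is constant on the dyadic intervals of length $2^{-m}$.

Consider the countably many nonzero, nonnegative, rational-valued functions that have some level and norm less than one. List them as $v_1,v_2,\ldots$ so that each occurs infinitely often and $v_j$ has level $j-1$. Let $\Theta$ be the closed convex set of $u\geq0$ with $\|u\|\leq1$ and
\begin{equation}\label{con}
\int_{R_j^+}u=s_j(1-\langle v_j,u\rangle),\qquad\int_{R_j^-}u=s_j\langle v_j,u\rangle\qquad(j\geq1).
\end{equation}
Let $f_u=u^2$ on $R$ and $f_u=1-\|u\|^2$ on $R_\infty$. Limits of dyadic averages give jointly measurable versions, and any prior with full support may be used.

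The first $m$ constraints in (\ref{con}) involve only the integrals of $u$ over dyadic intervals of length $2^{-m}$ in $R_0\cup\cdots\cup R_m$. Suppose that $u\geq0$ is given on this set, satisfies these constraints, and has $\|u\|^2+\sum_{j>m}s_j^2\leq1$. We can extend it to a member of $\Theta$, one $R_j$ at a time, in two ways. The \emph{flat} extension is constant on each $R_j^\pm$. It is at most $s_j$ there, contributes at most $s_j^2$ to $\|u\|^2$, and is strictly positive if the given function is. The \emph{sharp} extension is $s_j$ times an indicator on $R_j$, and contributes exactly $s_j^2$.

\emph{A ball on which the estimate is stable.} The set $\Theta_1=\{u\in\Theta:\|u\|=1\}$ is complete, and it contains the sharp extension of a suitable constant on $R_0$. It is the union over $N$ of the closed sets
$$F_N=\{u\in\Theta_1:\pr_u(w_n\leq3/4)\leq1/2\mbox{ for all }n\geq N\}.$$
By Baire's theorem some $F_N$ contains a ball of $\Theta_1$, with centre $u$ and radius $\eta$, say. Fix $\epsilon>0$ with $\epsilon+(2\epsilon)^{1/2}<\eta$.

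\emph{A truth with power $1/2$.} Let $u^0$ be the flat extension of the constant $1/2$ on $R_0$, so that $u^0>0$ and $\|u^0\|<1$. Let $b$ be the projection of $(1-\delta)u+\delta u^0$ onto the functions of level $k$, and put $\alpha=1-\sum_{j>k}s_j^2$. Taking $\delta>0$ small and then $k$ large, we have $\|b-u\|\leq\epsilon$ and $\|b\|<\alpha$. The function $b$ satisfies the first $k$ constraints, and has a flat extension $\bar u\in\Theta$ that is strictly positive on $R$. Choose $l>k$ such that $v_l$ has level $k$ and $v_l\geq b/\alpha$. Define
$$c=\alpha\big(v_l+s_l^{-1}1_{R_l^+}\big)+\sum_{j>k}s_j1_{R_j},$$
with $c=0$ on $R_\infty$. Then $c\geq\bar u>0$ on $R$. By (\ref{con}), every $u'\in\Theta$ satisfies
$$\int cf_{u'}^{1/2}=\langle c,u'\rangle=\alpha+\sum_{j>k}s_j^2=1 .$$
So $f_0=c\bar u$ has true power $1/2$. It is nondegenerate because $f_0>0$ wherever $c>0$.

\emph{This truth is a limit of points in the ball.} Let $m\geq l$. On each dyadic interval $I$ of length $2^{-m}$ in $R_0\cup\cdots\cup R_m$, both $c$ and $\bar u$ are constant. Set $u_m=c$ on a fraction $\bar u/c$ of $I$, and $u_m=0$ on the rest. Then
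$$\int_Iu_m=\int_I\bar u,\qquad\int_Iu_m^2=\int_If_0 .$$
Thus the first $m$ constraints hold. Since $\int_{R_j}f_0=s_j^2$ for $j>m$, the sharp extension of $u_m$ belongs to $\Theta_1$. Also $\langle u_m,b\rangle=\|b\|^2$, so $\|u_m-b\|^2=1-\|b\|^2\leq2\epsilon$. Hence $\|u_m-u\|<\eta$ and $u_m\in F_N$.

The densities $f_{u_m}$ and $f_0$ are bounded by the integrable function $c^2$, and their integrals over any fixed dyadic interval agree for large $m$. For fixed $n$, it follows that $\pr_{u_m}(E)\to\pr_{f_0}(E)$ for products $E$ of $n$ dyadic intervals, and then by domination for all measurable $E$. Therefore $\pr_{f_0}(w_n\leq3/4)\leq1/2$ for every $n\geq N$.
\end{proof}

\section{Illustrations}

In the examples the prior has a positive continuous density.

\subsection{Normal model}

Let the model be $N(\theta,1)$ and the truth $N(\theta_0,\sigma^2)$. The true power is $\sigma^{-2}$, and Theorem \ref{rate} applies. By Section 3.2 of \citet{HW}, the Fisher divergence rule converges instead to
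$$\left(\frac{1+\tau^2}{\sigma^2+\tau^2}\right)^{1/2},\qquad\tau^2=\int(\theta-\theta_0)^2p(\d\theta),$$
which lies strictly between $1$ and $\sigma^{-2}$ unless $\sigma=1$. With $\sigma^2=5$ and prior variance $100$, as in their example, this limit is at least $0.98$, while $\widehat w_n\to0.2$. So the measure of information had to change.

\subsection{Uniform and mixture models}

Let the model be uniform on $(0,\theta)$, and let $f_0(x)=w_0x^{w_0-1}/\theta_0^{w_0}$ on $(0,\theta_0)$. Then (\ref{true}) holds with $c(x)=w_0x^{w_0-1}$. The model is not differentiable in quadratic mean and there is no sandwich covariance, but Theorem \ref{rate} applies with any $\theta_1<\theta_0$.

Next take a finite normal mixture with unknown weights, means and variances, and let the truth be a mixture with fewer components. The likelihood is unbounded and the Fisher information is singular. Theorem \ref{rate} applies with $w_0=1$, taking for $g_{\theta_1}$ a normal density with the mean of one true component and a smaller variance.

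\subsection{Poisson and other smooth models}

The critical power is a global quantity. For a Poisson model and negative binomial data it is zero, because $P\{(f_{\theta'}/f_\theta)^w\}=\infty$ for large $\theta'$. In a smooth model one may prefer a local power, and (\ref{B}) provides this too.

Let $\theta_0$ be interior to $\Theta\subset\mathbb R^d$. Suppose that $|\log f_\theta-\log f_{\theta'}|\leq M\|\theta-\theta'\|$ near $\theta_0$, with $PM^3<\infty$. Suppose that $\log f_\theta$ almost surely has a gradient $S$ at $\theta_0$, and that
$$P\log(f_{\theta_0+u}/f_{\theta_0})=-u^\T Ju/2+o(\|u\|^2),$$
where $J$ and $V=P(SS^\T)$ are positive definite. Put $w_1=\min_{u\neq0}u^\T Ju/u^\T Vu$. This is the largest $w$ for which the limiting posterior covariance $(wJ)^{-1}$ dominates the sandwich covariance $J^{-1}VJ^{-1}$.

\begin{proposition}\label{local}
In (\ref{B}) replace $\Theta$ by the ball of radius $r_n=n^{-1/2}\log n$ about a root-$n$ consistent estimator of $\theta_0$, and $p$ by the uniform distribution on this ball. The resulting estimate tends to $w_1$ in probability. Moreover $\bar w\leq w_1$ if $f_*=f_{\theta_0}$.
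\end{proposition}

\begin{proof}
With $L=\log(f_{\theta_0+u}/f_{\theta_0})$ we have $|e^{wL}1(L\leq1)-1-wL-w^2L^2/2|\leq C|L|^3$. Hence
$$P\{e^{wL}1(L\leq1)\}=1-wu^\T(J-wV)u/2+o(\|u\|^2).$$
For $w>w_1$ this exceeds one for some $u$, which proves the last claim. For $w<w_1$ it is at most one for all small $u$. With probability tending to one, the ball contains $\theta_0$ and lies within $2r_n$ of it, and $2r_n\max_{i\leq n}M(X_i)\leq1$. On this event the indicators equal one, so $B_n(\theta_0,w)$ is at most $2^d$ times a variable with mean at most one. The estimate is therefore at least $w$ with probability tending to one.

Now let $w>w_1$, and write $\theta=\theta_0+r_nh$ and $\theta'=\theta_0+r_nh'$ with $\|h\|,\|h'\|\leq2$. The Lipschitz condition gives $(P_n-P)\log(f_{\theta'}/f_\theta)=O_p(r_nn^{-1/2})$ uniformly \citep[Lemma 19.31]{vdV}. By dominated convergence, $P_n\{\log(f_{\theta'}/f_\theta)\}^2=r_n^2\{(h'-h)^\T V(h'-h)+o_p(1)\}$ uniformly. Also $\log(1-\lambda+\lambda e^y)=\lambda y+\lambda(1-\lambda)y^2/2+O(|y|^3)$. So the logarithm of the product in (\ref{B}) is $(\log n)^2\{Q+o_p(1)\}$ uniformly, where
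$$Q=\frac{\lambda w}{2}\big\{h^\T Jh-h'^\T Jh'+w(1-\lambda)(h'-h)^\T V(h'-h)\big\}.$$
For each $h$ there are $\|h'\|<1/2$ and $\lambda\in(0,1)$ with $Q>0$. If $h\neq0$ take $h'=0$, and if $h=0$ take $h'$ in a direction attaining $w_1$ and $\lambda$ small. By compactness there is an $\epsilon>0$ such that, for every $h$, we have $Q\geq\epsilon$ on a set of such $(h',\lambda)$ with measure at least $\epsilon$. Hence $\inf_\theta B_n(\theta,w)>n$ with probability tending to one.
\end{proof}

When $d=1$ the limit is $J/V$, the value given by \citet{RT} and \citet{LHW}. For the Poisson model it is the mean of the data divided by their variance.

\section{Discussion}

Returning $w=1$ for a correct model is a modest test of a rule, since the constant rule passes it. Returning the true power, whatever its value, is a real test. We have shown that one estimate passes it without smoothness or moment conditions, and that its limit for every other sampling density is the critical power. The condition that remains, a uniform law for bounded functions, can be relaxed as in Corollary \ref{union}, but Theorem \ref{no} shows that it cannot simply be dropped.

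The estimate approaches $\bar w$ from above. When $0<\bar w<\infty$ and (G) holds, any fixed fraction of it is eventually safe, but we claim no such guarantee at a given $n$. The rate in Theorem \ref{rate} exceeds $n^{-1/2}$ by a logarithmic factor, and we have not determined whether this is necessary outside regular models. Nor have we studied the computation of (\ref{B}), which needs an integration over $(\theta',\lambda)$ and a minimization over $\theta$.

\section*{Appendix: Models satisfying the uniform law}

Condition (G) holds for every $f_0$ in each of the following cases.

\emph{Vapnik--Chervonenkis models.} For $0<t<k$, the function in (G) exceeds $t$ exactly when $f_\theta<t^{-1/w}f_{\theta'}$. These functions therefore form a bounded Vapnik--Chervonenkis class, which obeys the uniform law \citep[Ch.~II]{Pol}. This covers all densities computed from $(x,\theta)$ by a fixed number of arithmetic operations, exponentials and comparisons \citep[Theorem 8.14]{AB}, such as finite normal mixtures and the uniform model.

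\emph{Compact continuous models.} If $A$ is a compact metric space and $f_\theta(x)$ is continuous in $\theta$, then the function in (G) is bounded and continuous in $\theta$. The uniform law is Example 19.8 of \citet{vdV}.

\emph{Any model on a countable sample space.} Here $P_n\to P$ in total variation, by Scheff\'e's lemma.

\emph{Bounded equicontinuous densities on $\mathbb R^q$.} Outside a set of arbitrarily small probability, $x$ lies in a compact set and $f_{\theta'}(x)$ is either zero or bounded away from zero. There the function in (G) is a uniformly continuous function of $f_\theta(x)$, and the Arzel\`a--Ascoli theorem gives a finite uniform net. This covers the nonparametric model of all location mixtures of a normal density.

\end{document}
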